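\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Sharp gradient estimates and time regularity for a class of singular or degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the optimal H\"older exponent, up to the endpoint, for the spatial gradients of viscosity solutions to
\[
u_t=|\nabla u|^{\gamma+2-p}\diver(|\nabla u|^{p-2}\nabla u),\qquad p>1,\ \gamma>-1.
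\]
In the whole singular range $-1<\gamma<0$ it equals the optimal exponent for $p$-harmonic functions. The proof rests on an estimate in time which is stronger than the one suggested by scaling. We also show that bounded solutions of the singular parabolic $p$-Laplace equation have locally bounded time derivatives for every $1<p<2$.
\end{abstract}

\section{Introduction}

Let $n\ge2$, $1<p<\infty$ and $\gamma>-1$. This paper concerns the optimal interior regularity for
\begin{equation}\label{eq:main}
u_t=|\nabla u|^{\gamma}\left(\Delta u+(p-2)|\nabla u|^{-2}u_iu_ju_{ij}\right).
\end{equation}

When $\gamma=p-2$, this is the parabolic $p$-Laplace equation, for which H\"older continuity of the gradient goes back to DiBenedetto-Friedman \cite{DF}. When $\gamma=0$, it is the normalized equation treated by Jin-Silvestre \cite{JS}. Imbert-Jin-Silvestre \cite{IJS} covered all $p>1$ and $\gamma>-1$. With $Q_r=B_r\times(-r^2,0]$, their theorem says that a bounded viscosity solution in $Q_1$ satisfies
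\begin{equation}\label{eq:IJS}
\|\nabla u\|_{C^\alpha(Q_{1/2})}\le C,\qquad
|u(x,t)-u(x,s)|\le C|t-s|^{\frac{1+\alpha}{2-\alpha\gamma}}\quad\mbox{in }Q_{1/2}
\end{equation}
for some small $\alpha>0$ and some $C$, which depend only on $n,p,\gamma$ and $\|u\|_{L^\infty(Q_1)}$. Source terms were added by Attouchi \cite{A} and Attouchi-Ruosteenoja \cite{AR}.

More is known when $\gamma\ge0$. The time derivative is then locally bounded, by Lee-Lian-Yun-Zhang \cite{LLYZ} for $\gamma>0$ and by Lee-Yun \cite{LY} for $\gamma=0$. As those papers observe, this reduces the optimal value of $\alpha$ to an elliptic question. For $\gamma<0$, Wang-Zhang-Jiang \cite{WZJ} showed that $\alpha$ can be taken close to $1$ if $(p,\gamma)$ is close to $(2,0)$. To our knowledge, neither the optimal exponent nor an interior bound for $u_t$ has been obtained for any $\gamma<0$.

Since $p$-harmonic functions are stationary solutions, they limit what can be true. Let $\alpha_*=\alpha_*(n,p)>0$ be the supremum of those $\alpha$ for which every $p$-harmonic function $v$ near $0\in\R^n$ with $\nabla v(0)=0$ satisfies $|\nabla v(x)|=O(|x|^\alpha)$ as $x\to0$. No uniformity in $v$ is required, and $\alpha_*$ may exceed $1$. We write $C^{1+\alpha}$ for $C^{m,1+\alpha-m}$, where $m$ is the integer with $m<1+\alpha\le m+1$.

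\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\gamma>-1$, and let $u$ be a bounded viscosity solution of \eqref{eq:main} in $Q_1$. Suppose that
\begin{equation}\label{eq:range}
0<\alpha<\bar\alpha:=\min\Big\{\alpha_*,\frac1{1+\gamma}\Big\},\qquad
0<\nu\le1,\qquad (1-\gamma)\nu<1+\frac{\alpha}{2-\alpha\gamma}.
\end{equation}
Then for all $(x,t),(y,t),(x,s)\in Q_{1/2}$,
\begin{gather}
\|u(\cdot,t)\|_{C^{1+\alpha}(B_{1/2})}\le C,\qquad
\big||\nabla u(x,t)|^{1/\alpha}-|\nabla u(y,t)|^{1/\alpha}\big|\le C|x-y|,\label{eq:space}\\
|u(x,t)-u(x,s)|\le C|t-s|^\nu,\qquad
|\nabla u(x,t)-\nabla u(x,s)|\le C|t-s|^{\frac{\nu\alpha}{1+\alpha}},\label{eq:time}
\end{gather}
where $C$ depends only on $n,p,\gamma,\alpha,\nu$ and $\|u\|_{L^\infty(Q_1)}$.
\end{theorem}

The threshold $\bar\alpha$ is sharp. The second estimate in \eqref{eq:space} fails for a stationary solution if $\alpha>\alpha_*$. If $\alpha>1/(1+\gamma)$, it fails for the solution
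\[
\Big(\frac{2+\gamma}{1+\gamma}\Big)^{1+\gamma}\Big(n-1+\frac{p-1}{1+\gamma}\Big)\,t+|x|^{\frac{2+\gamma}{1+\gamma}}.
\]
For $\alpha\le1$ the same examples violate the first estimate. Hence the supremum of the H\"older exponents of $\nabla u(\cdot,t)$ is exactly $\min\{1,\bar\alpha\}$. This equals $\min\{1,\alpha_*\}$ for every $\gamma\in(-1,0)$.

For $\gamma\ge0$ one can take $\nu=1$, and we recover the time estimates of \cite{LLYZ,LY} by a different proof. The new content is the range $-1<\gamma<0$. There $\nu=1/(1-\gamma)$ is always allowed, and solutions are Lipschitz in time whenever
\begin{equation}\label{eq:liprange}
\frac{2|\gamma|}{1-\gamma^2}<\alpha_*(n,p).
\end{equation}
For each $n$ and $p$, this is a nontrivial interval of negative $\gamma$. In divergence form we remove the restriction.

\begin{theorem}\label{thm:div}
Let $1<p<2$, and let $u$ be a bounded viscosity solution of $u_t=\diver(|\nabla u|^{p-2}\nabla u)$ in $Q_1$. Then
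\[
\|u_t\|_{L^\infty(Q_{1/2})}\le C,
\]
where $C$ depends only on $n,p$ and $\|u\|_{L^\infty(Q_1)}$.
\end{theorem}

By \cite{JLM}, viscosity solutions of this equation are the same as continuous weak solutions. Earlier interior results give integrability and fractional differentiability of $u_t$; see Lindqvist \cite{L} and Frehse-Schwarzacher \cite{FS}.

In the plane our exponents are explicit, because
\[
\alpha_*(2,p)=\frac16\left(1+\frac1{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^2}}\right)
\]
by Iwaniec-Manfredi \cite{IM} (see also \cite[Section 4]{MSTU} for $p<2$). When $1<p<2$, this number lies strictly between $1$ and $1/(p-1)$. Thus planar solutions with $p<2$ and $\gamma<0$ have H\"older continuous second derivatives in $x$. For $\gamma=p-2$ they satisfy estimates of all the orders that Manfredi-Sobral-Teixeira-Urbano \cite{MSTU} recently obtained for stationary solutions.

Two questions remain open here: the endpoint $\alpha=\bar\alpha$, and the boundedness of $u_t$ when $\gamma<0$, $\gamma\ne p-2$ and \eqref{eq:liprange} fails.

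Let us describe the proofs. The Bernstein arguments of \cite{LLYZ,LY} use a convex function of $q=\nabla u$ whose Hessian is of size $|q|^{\gamma-1}$. This is barely non-integrable along rays when $\gamma=0$, and it diverges by a power when $\gamma<0$. We keep from \cite{LY} the idea of using the maximum principle where the gradient is small and Schauder estimates where it is large. We apply it, however, to finite increments in time, doubling both the space and the time variables in the spirit of Ishii-Lions \cite{IL}. A very flat penalization keeps the maximum point quantitatively away from the critical set. This shows that a gradient estimate with exponent $\alpha$ implies a time exponent strictly larger than the one in \eqref{eq:IJS}. Solutions are therefore almost stationary at small scales, and comparison with $p$-harmonic functions, as in Ara\'ujo-Teixeira-Urbano \cite{ATU}, increases $\alpha$. Finitely many repetitions give Theorem \ref{thm:main}.

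Theorem \ref{thm:div} has an independent proof. It is a De Giorgi iteration for $u_t$ in which the Sobolev inequality is replaced by a comparison between the difference quotients with steps $h$ and $2h$.

Section \ref{sec:noncritical} contains the estimates at noncritical points. The two halves of the bootstrap are in Sections \ref{sec:time} and \ref{sec:gradient}. In Section \ref{sec:div} we bound $u_t$ for a regularized equation in divergence form, and in Section \ref{sec:approx} we pass to the limit.

\section{Estimates at noncritical points}\label{sec:noncritical}

We write \eqref{eq:main} as $u_t=\tr(a(\nabla u)D^2u)$, where
\[
a(q)=|q|^\gamma\big(I+(p-2)|q|^{-2}q\otimes q\big).
\]
The eigenvalues of $a(q)$ are comparable to $|q|^\gamma$, and $|Da(q)|\le C|q|^{\gamma-1}$. Constants may always depend on $n,p,\gamma$ and on exponents that have been fixed. We denote
\[
Q_r^\rho=B_r\times(-\rho^{-\gamma}r^2,0],\qquad \Gamma_r=B_r\times(-r,0],\qquad Q_r(z)=z+Q_r.
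\]
If $u$ is a solution in $Q_r^\rho$, then
\[
u^{r,\rho}(x,t):=\frac1{r\rho}u(rx,\rho^{-\gamma}r^2t)
\]
is a solution in $Q_1$. We call a solution \emph{normalized} if $|\nabla u|\le1$.

Solutions are continuous viscosity solutions in the sense of Ohnuma-Sato \cite{OS}, as in \cite[Section 5]{IJS}. At critical points we need only the following consequence of the definition. Let $k>2$ satisfy $k_0:=(k-1)(1+\gamma)-1>0$, and let $N>0$. If $u-N|x-y|^k-\ell t$ has a local maximum at $(x_0,t_0)$ relative to $\{t\le t_0\}$, then
\begin{equation}\label{eq:test}
\ell\le C_kN^{1+\gamma}|x_0-y|^{k_0}.
\end{equation}
Indeed, this test function is admissible, and the right-hand side bounds the operator applied to it. A maximum which is one-sided in time is handled as usual, by making it strict and subtracting a small multiple of $(t_0-t)^{-1}$.

\begin{lemma}\label{lem:basic}
Let $u$ be a solution in $Q_1$ with $|\nabla u|\le M$, and let $r<1$. There exist $\alpha_1>0$ and $C$, depending only on $n,p,\gamma,M,r$, such that $\|\nabla u\|_{C^{\alpha_1}(\Gamma_r)}\le C$ and $|u(x,t)-u(x,s)|\le C|t-s|^{1/2}$ in $\Gamma_r$.
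\end{lemma}

\begin{proof}
Fix $k$ as above and $N$ with $kN2^{1-k}>M$. For $-1<t_1<t_2\le0$, the maximum of $u-N|x|^k-\ell t$ over $\overline B_{1/2}\times[t_1,t_2]$ is not attained where $|x|=1/2$. If $\ell$ is a large constant, \eqref{eq:test} shows that it is attained at time $t_1$. The same holds for $-u$, so $\osc_{Q_1}u\le C$. The lemma follows from \eqref{eq:IJS} by scaling and covering.
\end{proof}

On $\{\nabla u\neq0\}$, a solution solves a linear, locally uniformly parabolic equation with H\"older coefficients. It is therefore smooth there, by Schauder theory.

For $0<\alpha<1/(1+\gamma)$ we have $2-\alpha\gamma>1$, and we set
\[
\theta_\alpha=\frac{\alpha}{2-\alpha\gamma},\qquad \nu_\alpha=\frac{1+\alpha}{2-\alpha\gamma}\in\Big(\frac12,1\Big).
\]
The gain in our bootstrap comes from the identity
\begin{equation}\label{eq:gap}
1+\theta_\alpha-(1-\gamma)\nu_\alpha=\frac{1+\gamma}{2-\alpha\gamma}>0.
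\end{equation}

\begin{definition}
Let $0<\alpha<1/(1+\gamma)$. We say that $(P_\alpha)$ holds if there is $C_0\ge1$ such that, for every normalized solution in $Q_1$ and every $r\in(0,1]$,
\[
|\nabla u(0,0)|\le r^\alpha\quad\Longrightarrow\quad
|\nabla u|\le C_0r^\alpha\ \mbox{ in }Q_r^{r^\alpha}=B_r\times(-r^{2-\alpha\gamma},0].
\]
\end{definition}

Since $Q_r^{r^\alpha}\subset\Gamma_r$, Lemma \ref{lem:basic} gives $(P_\alpha)$ for all small $\alpha>0$.

\begin{lemma}\label{lem:noncritical}
Assume $(P_\alpha)$ and let $\theta=\theta_\alpha$. There exists $c_0\in(0,1/2)$ with the following property. If $u$ is a normalized solution in $Q_1$ and $\rho=|\nabla u(0,0)|>0$, then
\begin{equation}\label{eq:higher}
|D_x^mu(0,0)|\le C_m\rho^{1-(m-1)/\alpha}\quad\mbox{for all }m\ge1.
\end{equation}
Moreover, if $0<R\le1$ and $0<h\le c_0R^2\rho^{1/\theta}$, then $v(x,t)=u(x,t)-u(x,t-h)$ satisfies
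\begin{equation}\label{eq:seconddiff}
|v(0,0)-v(0,-h)|\le\frac{Ch}{R^2\rho^{1/\theta}}\sup_{Q_{R/2}}|v|.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_1=\rho^{1/\alpha}$. By $(P_\alpha)$, the gradient of $u^{r_1,\rho}$ is bounded by $C_0$ in $Q_1$. At the origin it is a unit vector $e$. Lemma \ref{lem:basic} provides $c_1\in(0,1/2)$ such that, for $r=c_1Rr_1$, the function $U=u^{r,\rho}$ satisfies
\[
|\nabla U-e|\le1/2\quad\mbox{in }Q_1,\qquad\|\nabla U\|_{C^{\alpha_1}(Q_1)}\le C.
\]
By Schauder estimates, each derivative of $U$ is bounded in $Q_{3/4}$. Taking $R=1$ and scaling back gives \eqref{eq:higher}.

Let $c_0=c_1^2/20$ and $h'=h/(c_1^2R^2\rho^{1/\theta})\le1/20$. The function $V(x,t)=U(x,t)-U(x,t-h')$ solves
\[
V_t=\tr(a(\nabla U)D^2V)+B\cdot\nabla V\quad\mbox{in }Q_{1/2}.
\]
The coefficients are bounded in $C^1$, because $a$ is smooth on the convex set $\overline B_{1/2}(e)$. Hence $|V_t|\le C\sup_{Q_{1/2}}|V|$ in $Q_{1/4}$. Integrating over $\{0\}\times[-h',0]$ and scaling back gives \eqref{eq:seconddiff}.
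\end{proof}

\section{Improved estimates in the time variable}\label{sec:time}

\begin{proposition}\label{prop:time}
Assume $(P_\alpha)$, and let $\nu\in(0,1]$ satisfy $(1-\gamma)\nu<1+\theta_\alpha$. Then every normalized solution in $Q_2$ satisfies
\[
|u(x,t)-u(x,s)|\le C|t-s|^\nu\quad\mbox{in }Q_{1/2}.
\]
\end{proposition}

We will show that $u$ is Lipschitz in time up to an additive error $\eta$, and reduce $\eta$ geometrically while controlling the Lipschitz constant.

We first fix the parameters. In view of \eqref{eq:gap}, we may increase $\nu$ and assume $\nu\ge\nu_\alpha$. Let
\[
\theta=\theta_\alpha,\qquad b=\frac1\nu-1\ge0,\qquad\bar\gamma=\min\{\gamma,0\}.
\]
Then $(1-\bar\gamma)\nu<1+\theta$, which is the same as $1-b-\theta(1+b)<1+\bar\gamma$. We can therefore choose $\sigma\in(0,1/10)$ with
\begin{equation}\label{eq:sigma}
1-b+\sigma-\theta(1+b-5\sigma)\le(1+\bar\gamma)(1-3\sigma).
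\end{equation}
We then choose $k>2$ so large that $k_0=(k-1)(1+\gamma)-1\ge1/\sigma$. For $L\ge1$ and $\eta\in(0,1)$, let
\[
\ell(\eta)=L\eta^{-b}(2-\eta^\sigma).
\]

\begin{lemma}[Reduction of the error]\label{lem:step}
There exists $\eta_0>0$, independent of $L$, such that the following holds for $0<\eta\le\eta_0$ and $1/2\le r\le1$. If $u$ is a normalized solution in $Q_2$ and
\begin{equation}\label{eq:hyp}
|u(x,t)-u(x,s)|\le\ell(\eta)|t-s|+\eta\quad\mbox{in }\Gamma_r,
\end{equation}
then
\[
|u(x,t)-u(x,s)|\le\ell\big(\tfrac78\eta\big)|t-s|+\tfrac78\eta\quad\mbox{in }\Gamma_{r-2\eta^\sigma}.
\]
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ are independent of $\eta$ and $L$, and $\eta$ is small. Put
\[
\ell=\ell(\eta),\quad \ell'=\ell(\tfrac78\eta),\quad R=\eta^\sigma,\quad
\rho=\eta^{\theta(1+b-5\sigma)},\quad H=\frac{\eta}{\ell'-\ell}.
\]
Since $\ell\ge\eta^{-b}$ and $\ell'-\ell\ge c\eta^\sigma\ell$, we have
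\begin{equation}\label{eq:H}
\ell H\le C\eta^{1-\sigma},\qquad \frac{H}{R^2\rho^{1/\theta}}\le C\eta^{2\sigma}\le c_0.
\end{equation}
In particular, $2H\le R^2$.

\medskip
\emph{Step 1: points where the gradient is large.} We claim that
\begin{equation}\label{eq:good}
u(y,t)-u(y,t-h)\le\ell h+\tfrac58\eta
\quad\mbox{if }(y,t)\in\Gamma_{r-R},\ |\nabla u(y,t)|\ge\rho,\ 0<h\le H.
\end{equation}
Let $v=u-u(\cdot,\cdot-h)$. Since $Q_R(y,t)\subset\Gamma_r$, it follows from \eqref{eq:seconddiff}, \eqref{eq:hyp} and \eqref{eq:H} that
\[
v(y,t)-v(y,t-h)\le C\eta^{2\sigma}(\ell H+\eta)\le C\eta^{1+\sigma}\le\eta/4.
\]
Also, $v(y,t)+v(y,t-h)=u(y,t)-u(y,t-2h)\le2\ell h+\eta$. Adding the two inequalities proves \eqref{eq:good}.

\medskip
\emph{Step 2: doubling the variables.} Suppose that the lemma fails. After replacing $u$ by $-u$ if necessary, there are $(x_0,t_0),(x_0,s_0)\in\Gamma_{r-2R}$ with $s_0<t_0$ and
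\[
u(x_0,t_0)-u(x_0,s_0)>\ell'(t_0-s_0)+\tfrac78\eta.
\]
By \eqref{eq:hyp} we have $t_0-s_0<H$. Then \eqref{eq:good} gives $|\nabla u(x_0,t_0)|<\rho$.

Let $\delta=\eta/(8C_0\rho)$, and consider
\[
\Phi(x,y,t,s)=u(x,t)-u(y,s)-\ell'(t-s)
-\eta\left(\frac{|x-y|^k}{\delta^k}+\frac{|y-x_0|^2}{R^2}+\frac{t_0-t}{R}\right)
\]
on the compact set defined by
\begin{equation}\label{eq:constraints}
\begin{gathered}
|x-y|\le\delta,\qquad |y-x_0|\le R,\qquad t_0-R\le t\le t_0,\\
0\le t-s\le H,\qquad|\nabla u(y,t)|\le\rho.
\end{gathered}
\end{equation}
On this set $(y,t)\in\Gamma_{r-R}$ and $(y,s)\in\Gamma_r$. Since $\nu_\alpha(1+b)\le1$, we have $\rho^{1+1/\alpha}=\eta^{\nu_\alpha(1+b-5\sigma)}\ge\eta$, and so $\delta<\rho^{1/\alpha}$. Thus $(P_\alpha)$, applied at $(y,t)$ with radius $\rho^{1/\alpha}$, gives
\begin{equation}\label{eq:shift}
u(x,t)-u(y,t)\le C_0\rho\delta=\eta/8.
\end{equation}

From now on, $(x,y,t,s)$ is a maximum point. There $\Phi\ge\Phi(x_0,x_0,t_0,s_0)>\frac78\eta$. By \eqref{eq:hyp} and \eqref{eq:shift},
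\[
\frac{t-s}{H}+\frac{|x-y|^k}{\delta^k}+\frac{|y-x_0|^2}{R^2}+\frac{t_0-t}{R}<\frac14.
\]
If $t=s$, then \eqref{eq:shift} would give $\Phi\le\eta/8$. If $|\nabla u(y,t)|=\rho$, then \eqref{eq:good} and \eqref{eq:shift} would give $\Phi\le\frac34\eta$. Hence all the inequalities in \eqref{eq:constraints} are strict, except possibly $t\le t_0$.

\medskip
\emph{Step 3: a lower bound for the gradient at the maximum.} Let $z=x-y$ and
\[
q=\nabla u(x,t)=k\eta\delta^{-k}|z|^{k-2}z.
\]
We freeze $(y,s)$ and apply \eqref{eq:test}. Since $\ell'-\eta/R\ge\ell'/2$, we get
\begin{equation}\label{eq:onepoint}
1\le\ell'\le C(\eta\delta^{-k})^{1+\gamma}|z|^{k_0}
=C\frac{(8C_0\rho)^{2+\gamma}}{\eta}\Big(\frac{|z|}{\delta}\Big)^{k_0}.
\end{equation}
As $\rho\le1$ and $k_0\ge1/\sigma$, this gives $|z|\ge c\eta^\sigma\delta$. By \eqref{eq:sigma},
\[
\ell'|z|\ge c\,\eta^{1-b+\sigma}\rho^{-1}\ge c\,\eta^{(1+\bar\gamma)(1-3\sigma)}.
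\]
On the other hand, \eqref{eq:onepoint} and $|q|\le1$ give $\ell'|z|\le C|q|^{1+\gamma}\le C|q|^{1+\bar\gamma}$. Therefore
\begin{equation}\label{eq:lower}
|q|\ge c\,\eta^{1-3\sigma},\qquad
\ell'|z||q|^{-\gamma}\ge\ell'|z||q|^{-\bar\gamma}\ge c\,\eta^{1-3\sigma}.
\end{equation}

\medskip
\emph{Step 4: the contradiction.} We have $q':=\nabla u(y,s)=q-2\eta R^{-2}(y-x_0)$. By \eqref{eq:lower},
\[
|q-q'|\le2\eta/R\le|q|/2.
\]
Thus $u$ is smooth near both $(x,t)$ and $(y,s)$. Let $X=D^2u(x,t)$, $Y=D^2u(y,s)$ and $\mu=(k-1)|q|/|z|$. At the maximum,
\begin{gather}
u_t(x,t)\ge\ell'-\eta/R,\qquad u_t(y,s)=\ell',\label{eq:first}\\
X\xi\cdot\xi-Y\xi'\cdot\xi'\le\mu|\xi-\xi'|^2+2\eta R^{-2}|\xi'|^2
\quad\mbox{for all }\xi,\xi'\in\R^n.\label{eq:second}
\end{gather}
Taking $\xi'=0$ gives $X\le\mu I$. Since $\tr(a(q)X)\ge\ell'/2>0$, the operator norm of $X$ satisfies
\begin{equation}\label{eq:X}
c\,\ell'|q|^{-\gamma}\le|X|\le C\mu.
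\end{equation}
Next we take $\xi=\xi'+(|X|+\mu)^{-1}X\xi'$ in \eqref{eq:second} and obtain
\[
X-Y\le-\frac{X^2}{|X|+\mu}+\frac{2\eta}{R^2}I\le-c\frac{|z|}{|q|}X^2+\frac{2\eta}{R^2}I.
\]
Subtracting the equations at the two points and using \eqref{eq:first},
\begin{align*}
-\frac\eta R&\le\tr\big(a(q')(X-Y)\big)+\tr\big((a(q)-a(q'))X\big)\\
&\le|q|^\gamma\left(-c\frac{|z||X|^2}{|q|}+C\frac{\eta}{R^2}+C\frac{\eta|X|}{R|q|}\right).
\end{align*}
We multiply by $|q|^{1-\gamma}/|X|$. Since $|X|^{-1}\le C|q|^\gamma$ and $|q|\le1$, the result is
\[
|z||X|\le C\left(\frac{\eta|q|}{R}+\frac{\eta|q|^{1+\gamma}}{R^2}+\frac\eta R\right)\le C\eta^{1-2\sigma}.
\]
But \eqref{eq:lower} and \eqref{eq:X} give $|z||X|\ge c\,\eta^{1-3\sigma}$. For small $\eta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:time}]
Let $\eta_j=(7/8)^j\eta_0$, where $\eta_0$ is decreased so that $\sum_j2\eta_j^\sigma\le1/2$. By Lemma \ref{lem:basic}, there is a constant $L\ge1$ for which \eqref{eq:hyp} holds with $\eta=\eta_0$ and $r=1$. Iterating Lemma \ref{lem:step}, we get
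\[
|u(x,t)-u(x,s)|\le2L\eta_j^{-b}|t-s|+\eta_j\quad\mbox{in }\Gamma_{1/2}\supset Q_{1/2},\quad\mbox{for all }j\ge0.
\]
If $|t-s|^\nu>\eta_0$, take $j=0$. Otherwise, for $t\ne s$, take $j$ with $\eta_{j+1}<|t-s|^\nu\le\eta_j$. Since $1-b\nu=\nu$, the estimate follows.
\end{proof}

\section{Sharp estimates for the spatial gradients}\label{sec:gradient}

We now use the regularity in time to improve the exponent in $(P_\alpha)$. In the next lemma the radius is allowed to depend on the solution, so qualitative information about $p$-harmonic functions is enough. We take this device from \cite{MSTU}, which follows earlier work of Sobral, Teixeira and Urbano.

\begin{lemma}[Almost stationary solutions]\label{lem:compact}
For $0<\beta<\bar\alpha$ there exists $\omega\in(0,1/2)$ with the following property. If $u$ is a normalized solution in $Q_1$ with
\[
|\nabla u(0,0)|\le\omega\quad\mbox{and}\quad|u(x,t)-u(x,s)|\le\omega\ \mbox{ in }Q_1,
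\]
then $|\nabla u|\le\lambda^\beta$ in $Q_\lambda^{\lambda^\beta}$ for some $\lambda\in[\omega,1/2]$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j$ for $\omega=1/j$, and we may assume $u_j(0,0)=0$. By Lemma \ref{lem:basic}, a subsequence converges together with its gradients, uniformly on each $\Gamma_r$ with $r<1$. The limit $v\in C^1(B_1)$ is independent of time, and $\nabla v(0)=0$.

On $\{\nabla v\ne0\}$ the convergence is locally smooth by Schauder estimates, so $v$ solves the $p$-Laplace equation classically there. By Juutinen-Lindqvist-Manfredi \cite{JLM}, a continuous function is $p$-harmonic if it satisfies the viscosity inequalities for all test functions with nonzero gradient at the contact point. Hence $v$ is $p$-harmonic in $B_1$.

Since $\beta<\alpha_*$, there is $\lambda\in(0,1/2]$ such that $|\nabla v|\le\lambda^\beta/2$ in $B_\lambda$. For large $j$ we then have $\lambda\ge1/j$ and $|\nabla u_j|\le\lambda^\beta$ in $\Gamma_\lambda\supset Q_\lambda^{\lambda^\beta}$. This contradicts the choice of $u_j$.
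\end{proof}

\begin{lemma}[Improvement of the exponent]\label{lem:improve}
Assume $(P_\alpha)$. If $0<\beta<\bar\alpha$ and $(1-\gamma)\nu_\beta<1+\theta_\alpha$, then $(P_\beta)$ holds.
\end{lemma}

\begin{proof}
Let $u$ be a normalized solution in $Q_1$. By Proposition \ref{prop:time} and scaling,
\[
|u(x,t)-u(x,t')|\le C|t-t'|^{\nu_\beta}\quad\mbox{in }Q_{1/4}.
\]
For $r_0\le1/4$ and $0<s\le1$, consider the solution
\[
U_s(x,t)=\frac{1}{r_0s^{1+\beta}}\,u\big(r_0sx,\;r_0^2s^{2-\beta\gamma}t\big),\qquad(x,t)\in Q_1.
\]
Since $\nu_\beta(2-\beta\gamma)=1+\beta$, we have $|U_s(x,t)-U_s(x,t')|\le Cr_0^{2\nu_\beta-1}$ for every $s$. As $\nu_\beta>1/2$, we can fix $r_0$ so that this is at most the constant $\omega$ of Lemma \ref{lem:compact}.

Let $c_2=\min\{r_0^2,\omega^{1/\beta}\}$, and suppose that $|\nabla u(0,0)|\le r^\beta$. If $r>c_2$, the desired bound follows from $|\nabla u|\le1$. Assume $r\le c_2$ and put $s_0=1$.

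Suppose that $U_{s_j}$ is normalized and $r\le c_2s_j$, as is the case for $j=0$. Then $|\nabla U_{s_j}(0,0)|\le(r/s_j)^\beta\le\omega$. Lemma \ref{lem:compact} gives $s_{j+1}\in[\omega s_j,s_j/2]$ such that $U_{s_{j+1}}$ is normalized. We stop at the first $j$ for which $c_2s_{j+1}<r$. For this $j$ we have
\[
Q_r^{r^\beta}\subset B_{r_0s_j}\times(-r_0^2s_j^{2-\beta\gamma},0],
\]
because $r\le r_0^2s_j$ and $2-\beta\gamma>1$. Hence $|\nabla u|\le s_j^\beta\le(c_2\omega)^{-\beta}r^\beta$ in $Q_r^{r^\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $[0,1/(1+\gamma)]$, the quantity in \eqref{eq:gap} has a positive lower bound, and $\beta\mapsto\nu_\beta$ is uniformly continuous. By Lemma \ref{lem:improve}, there is therefore $\kappa>0$ such that $(P_\alpha)$ implies $(P_\beta)$ whenever $\alpha,\beta\in(0,\bar\alpha)$ and $|\beta-\alpha|\le\kappa$. Since $(P_\alpha)$ holds for small $\alpha$, it holds for every $\alpha\in(0,\bar\alpha)$.

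Now fix $\alpha$ and $\nu$ as in \eqref{eq:range}. By the gradient bound in \eqref{eq:IJS}, scaling and covering, it is enough to consider a normalized solution in $Q_2$ with $u(0,0)=0$. The first estimate in \eqref{eq:time} is then Proposition \ref{prop:time}.

Fix $t\in(-1,0]$, and let $d(x)=|\nabla u(x,t)|^{1/\alpha}$ for $x\in B_1$. By \eqref{eq:higher},
\begin{equation}\label{eq:weighted}
|D^ju|\le C_j\,d^{1+\alpha-j}\quad\mbox{on }\{d>0\},\quad\mbox{for all }j\ge1.
\end{equation}
The case $j=2$ gives $|\nabla d|\le K$ on $\{d>0\}$ for some constant $K$. As $d$ is continuous, it is $K$-Lipschitz in $B_1$. This is the second estimate in \eqref{eq:space}.

Let $m<1+\alpha\le m+1$. By \eqref{eq:weighted}, the functions $D^ju$ with $1\le j\le m$ extend continuously by zero to $\{d=0\}$. If $d(x)=0$ and $j<m$, then $|D^ju(y)|\le C|y-x|^{1+\alpha-j}=o(|y-x|)$. Hence $u(\cdot,t)\in C^m(B_1)$.

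Take distinct $x,y\in B_1$ with $d(y)\le d(x)$. If $2K|x-y|\le d(x)$, then $d\ge d(x)/2$ on the segment between them. Since $\alpha\le m$,
\[
|D^mu(x)-D^mu(y)|\le Cd(x)^{\alpha-m}|x-y|\le C|x-y|^{1+\alpha-m}.
\]
If $2K|x-y|>d(x)$, the last bound follows directly from \eqref{eq:weighted} with $j=m$. This completes the proof of \eqref{eq:space}.

Finally, the second estimate in \eqref{eq:time} follows by applying the interpolation inequality
\[
\|\nabla f\|_{L^\infty(B_{1/2})}\le C\|f\|_{L^\infty(B_{1/2})}^{\frac\alpha{1+\alpha}}\|f\|_{C^{1+\alpha}(B_{1/2})}^{\frac1{1+\alpha}}
\]
to $f=u(\cdot,t)-u(\cdot,s)$.
\end{proof}

\section{Lipschitz estimates in time in the divergence case}\label{sec:div}

In this section $1<p<2$, $\eps\in(0,1)$, and
\[
A(q)=(|q|^2+\eps^2)^{\frac{p-2}2}q,\qquad\mathcal D(q,q')=(A(q)-A(q'))\cdot(q-q')\ge0.
\]
We let $u$ be a smooth function in $\Gamma_{4/5}$ such that, for some $M\ge1$,
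\begin{equation}\label{eq:reg}
u_t=\diver A(\nabla u),\qquad|u(x,t)-u(y,s)|\le M\big(|x-y|+|t-s|^{1/2}\big).
\end{equation}
All constants will be independent of $\eps$.

\begin{lemma}\label{lem:algebra}
For all $q_1,\dots,q_4\in\R^n$,
\begin{gather}
|A(q_1)-A(q_2)|^{\frac p{p-1}}\le C\,\mathcal D(q_1,q_2),\label{eq:two}\\
|q_1-q_2||A(q_3)-A(q_4)|\le C\Big(\mathcal D(q_1,q_2)+\mathcal D(q_3,q_4)
+\min\{\mathcal D(q_1,q_4),\mathcal D(q_3,q_2)\}\Big).\label{eq:four}
\end{gather}
\end{lemma}

\begin{proof}
Let $F\subset\R^n$ be a finite set of diameter $d$, and let $\mu=\eps+\max_F|q|$. We claim that
\[
\mathcal D(q,q')\ge(p-1)\mu^{p-2}|q-q'|^2,\qquad|A(q)-A(q')|\le C\mu^{p-2}d\qquad\mbox{for }q,q'\in F.
\]
The eigenvalues of $(|q|^2+\eps^2)^{\frac{2-p}2}DA(q)$ lie in $[p-1,1]$. This gives the first inequality. It also gives the second one when $d\le\mu/2$, since then $\eps+|q|\ge\mu/2$ on the convex hull of $F$. When $d>\mu/2$, we use $|A|\le\mu^{p-1}\le2\mu^{p-2}d$ on $F$.

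For $F=\{q_1,q_2\}$ we have $d\le2\mu$, and \eqref{eq:two} follows from
\[
(\mu^{p-2}d)^{\frac p{p-1}}=\mu^{p-2}d^2\,(d/\mu)^{\frac{2-p}{p-1}}.
\]
For $F=\{q_1,\dots,q_4\}$, the left-hand side of \eqref{eq:four} is at most $C\mu^{p-2}d^2$. Whichever term realizes the minimum, the three pairs on the right-hand side connect the four points. One of these pairs is thus at distance at least $d/3$, and \eqref{eq:four} follows.
\end{proof}

We denote $w_h(x,t)=h^{-1}(u(x,t)-u(x,t-h))$.

\begin{lemma}[Comparison with a difference quotient]\label{lem:key}
Let $r\ge1/2$ and $0<H\le R$ satisfy $r+3R\le3/4$, and let $\ell\in\R$. Then
\[
\iint_{\Gamma_r}(u_t-\ell)_+^2\le\iint_{\Gamma_{r+R}}(w_H-\ell)_+^2+\frac{CH^{p-1}}{R^2}J,
\qquad J:=\iint_{\Gamma_{r+3R}}\Big((u_t-\ell)_+^p+(u_t-\ell)_+^2\Big),
\]
where $C$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
We omit the variable $x$. For $0<h\le R$, let
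\begin{gather*}
V_h(t)=u(t)-u(t-h)-\ell h,\qquad S_h(t)=A(\nabla u(t))-A(\nabla u(t-h)),\\
e_h=\mathbf 1_{\{V_h>0\}}\,S_h\cdot\nabla V_h\ge0,\qquad V_h^+=\max\{V_h,0\}.
\end{gather*}
Then $\partial_tV_h=\diver S_h$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\iint_{\Gamma_{r+2R}}(w_h-\ell)_+^m\le\iint_{\Gamma_{r+3R}}(u_t-\ell)_+^m\qquad\mbox{for }m\ge1.
\end{equation}

\emph{Step 1: an energy estimate.} Let $0\le\chi\le1$ equal $1$ on $\Gamma_{r+R}$, vanish near the parabolic boundary of $\Gamma_{r+2R}$, and satisfy $|\chi_t|+|\nabla\chi|\le C/R$. Testing with $\chi^2V_h^+$ gives
\[
\iint\chi^2e_h\le\iint\chi|\chi_t|(V_h^+)^2+2\iint\chi|\nabla\chi|V_h^+|S_h|.
\]
By \eqref{eq:two}, Young's inequality and $\chi^{p/(p-1)}\le\chi^2$, the last term is at most $\frac12\iint\chi^2e_h+C\iint|\nabla\chi|^p(V_h^+)^p$. With \eqref{eq:jensen} we conclude that
\begin{equation}\label{eq:energy}
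\iint_{\Gamma_{r+R}}\Big(e_h+R^{-p}(V_h^+)^p\Big)\le CR^{-2}h^pJ\qquad\mbox{for all }0<h\le R.
\end{equation}

\emph{Step 2: from $2h$ to $h$.} Let $2h\le R$. Take $\zeta\in C_c^\infty(B_{r+R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le C/R$. If $g$ is smooth and convex, then
\[
\partial_tg(V_h)=\diver(g'(V_h)S_h)-g''(V_h)S_h\cdot\nabla V_h\le\diver(g'(V_h)S_h).
\]
Fix $t\in(-r,0]$. We integrate this inequality over the time interval $(t-h,t)$ against the fixed function $\zeta V_h^+(t)\ge0$. We then let $g$ tend to the positive part, with $0\le g'\le\mathbf 1_{(0,\infty)}$. This gives
\begin{equation}\label{eq:kato}
\int\zeta V_h^+(t)\big(V_h^+(t)-V_h^+(t-h)\big)\,dx
\le\int_0^h\!\!\int\mathbf 1_{\{V_h(t-\tau)>0\}}|S_h(t-\tau)|\,\big|\nabla(\zeta V_h^+(t))\big|\,dx\,d\tau.
\end{equation}

The right-hand side involves $\nabla u$ at four different times. They are linked by the identity
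\[
V_h(t)+V_h(t-\tau)=V_{h+\tau}(t)+V_{h-\tau}(t-\tau),\qquad0<\tau<h.
\]
Wherever both terms on the left are positive, at least one term on the right is positive. We apply \eqref{eq:four} with $q_1,q_2,q_3,q_4$ equal to $\nabla u$ at the times $t$, $t-h$, $t-\tau$, $t-\tau-h$. At such points,
\[
|\nabla V_h(t)||S_h(t-\tau)|\le C\big(e_h(t)+e_h(t-\tau)+e_{h+\tau}(t)+e_{h-\tau}(t-\tau)\big).
\]
For the term containing $\nabla\zeta$, \eqref{eq:two} and Young's inequality give
\[
\mathbf 1_{\{V_h(t-\tau)>0\}}|S_h(t-\tau)||\nabla\zeta|V_h^+(t)\le C\big(e_h(t-\tau)+R^{-p}V_h^+(t)^p\big).
\]
All the time steps that appear are at most $2h\le R$. By \eqref{eq:energy}, the integral over $t\in(-r,0)$ of the right-hand side of \eqref{eq:kato} is therefore at most $CR^{-2}h^{1+p}J$.

On the left-hand side of \eqref{eq:kato} we use $V_h(t)+V_h(t-h)=V_{2h}(t)$, which implies
\[
V_h^+(t)V_h^+(t-h)\le\tfrac14V_{2h}^+(t)^2=h^2(w_{2h}(t)-\ell)_+^2.
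\]
Thus $E(h):=\int_{-r}^0\int\zeta(w_h-\ell)_+^2\,dx\,dt$ satisfies
\[
E(h)\le E(2h)+CR^{-2}h^{p-1}J.
\]
We sum over $h=2^{-i}H$, $i\ge1$. Since $p>1$ and $w_h\to u_t$ as $h\to0$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:ut}
If $u$ satisfies \eqref{eq:reg}, then $|u_t|\le C$ in $\Gamma_{1/2}$, where $C$ depends only on $n,p$ and $M$.
\end{proposition}

\begin{proof}
Let $G(q)=\frac1p(|q|^2+\eps^2)^{p/2}$. Let $\chi\ge0$ be a cutoff which equals $1$ on $\Gamma_{3/4}$ and vanishes near the parabolic boundary of $\Gamma_{4/5}$. Testing the equation with $\chi^2u_t$ gives
\[
\iint\chi^2u_t^2\le2\iint\chi|\chi_t|G(\nabla u)+2\iint\chi|u_t||A(\nabla u)||\nabla\chi|.
\]
Since $|\nabla u|\le M$, we get $\iint_{\Gamma_{3/4}}u_t^2\le C$.

For $L\ge16M$ and $j\ge0$, let
\[
r_j=\frac12+2^{-j-2},\quad R_j=\frac{r_j-r_{j+1}}3,\quad\ell_j=L(1-2^{-j}),\quad
y_j=\frac1{L^2}\iint_{\Gamma_{r_j}}(u_t-\ell_j)_+^2.
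\]
We claim that, with $C$ independent of $L$ and $j$,
\begin{equation}\label{eq:recursion}
y_{j+1}\le C^{j+1}y_j^{1+\frac{p-1}{n+2}}.
\end{equation}
We may assume $y_j>0$, and we define $H>0$ by
\[
y_j=|B_1|\,(2^{-j}H)^{n+2}\,2^{-2j-4}.
\]
If $H>R_j$, then $y_j\ge c^{j+1}$, and \eqref{eq:recursion} follows from $y_{j+1}\le y_j$.

Let $H\le R_j$. We show that $w_H\le\ell_{j+1}$ in $\Gamma_{r_{j+1}+R_j}$. Suppose that $w_H(z_0)>\ell_{j+1}$ at a point of this set. In $Q_{2^{-j}H}(z_0)\subset\Gamma_{r_{j+1}+2R_j}$, \eqref{eq:reg} gives
\[
|w_H-w_H(z_0)|\le4M2^{-j}\le L2^{-j-2}.
\]
Hence $w_H-\ell_j>L2^{-j-2}$ in this cylinder. By \eqref{eq:jensen} with $\ell=\ell_j$, we get $y_j>|B_1|(2^{-j}H)^{n+2}2^{-2j-4}$. This contradicts the choice of $H$.

We now apply Lemma \ref{lem:key} with $r=r_{j+1}$, $R=R_j$ and $\ell=\ell_{j+1}$. The term containing $w_H$ vanishes. Moreover,
\[
(u_t-\ell_{j+1})_+^p\le(\ell_{j+1}-\ell_j)^{p-2}(u_t-\ell_j)_+^2\le2^j(u_t-\ell_j)_+^2.
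\]
Hence $y_{j+1}\le C2^jR_j^{-2}H^{p-1}y_j$, which gives \eqref{eq:recursion}.

Since $y_0\le CL^{-2}$, the recursion \eqref{eq:recursion} implies $y_j\to0$ if $L$ is large, depending only on $n,p,M$. Therefore $u_t\le L$ in $\Gamma_{1/2}$. The same argument applies to $-u$.
\end{proof}

\section{Approximation}\label{sec:approx}

When $\gamma=p-2$, the equation in \eqref{eq:reg} is the regularization used in \cite{IJS}. We can thus rely on the approximation results proved there.

\begin{proof}[Proof of Theorem \ref{thm:div}]
By \cite[Lemma 5.4]{IJS}, the equation $u^\eps_t=\diver A(\nabla u^\eps)$ has a solution $u^\eps\in C^\infty(Q_{9/10})\cap C(\overline Q_{9/10})$ which agrees with $u$ on the parabolic boundary. By the maximum principle, $|u^\eps|\le\|u\|_{L^\infty(Q_1)}$.

The family $\{u^\eps\}$ is equicontinuous up to the boundary, its limits as $\eps\to0$ are viscosity solutions, and such solutions are determined by their boundary values \cite[Theorems 5.5, 5.3 and 5.2]{IJS}. Hence $u^\eps\to u$ uniformly.

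By \cite[Corollary 2.4 and Lemma 3.1]{IJS}, the functions $u^\eps$ are locally Lipschitz in $x$ and locally $1/2$-H\"older in $t$, uniformly in $\eps$. Since $\overline\Gamma_{4/5}\subset Q_{9/10}$, they satisfy \eqref{eq:reg} with $M$ depending only on $n,p$ and $\|u\|_{L^\infty(Q_1)}$. Proposition \ref{prop:ut} gives $|u^\eps(x,t)-u^\eps(x,s)|\le C|t-s|$ in $Q_{1/2}$. Letting $\eps\to0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATU} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano. A proof of the $C^{p'}$-regularity conjecture in the plane. \emph{Adv. Math.} 316 (2017), 541--553.

\bibitem{A} A. Attouchi. Local regularity for quasi-linear parabolic equations in non-divergence form. \emph{Nonlinear Anal.} 199 (2020), 112051.

\bibitem{AR} A. Attouchi and E. Ruosteenoja. Gradient regularity for a singular parabolic equation in non-divergence form. \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 5955--5972.

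\bibitem{DF} E. DiBenedetto and A. Friedman. H\"older estimates for nonlinear degenerate parabolic systems. \emph{J. Reine Angew. Math.} 357 (1985), 1--22.

\bibitem{FS} J. Frehse and S. Schwarzacher. On regularity of the time derivative for degenerate parabolic systems. arXiv:1501.04876.

\bibitem{IJS} C. Imbert, T. Jin and L. Silvestre. H\"older gradient estimates for a class of singular or degenerate parabolic equations. \emph{Adv. Nonlinear Anal.} 8 (2019), 845--867.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{IM} T. Iwaniec and J. J. Manfredi. Regularity of $p$-harmonic functions on the plane. \emph{Rev. Mat. Iberoamericana} 5 (1989), 1--19.

\bibitem{JS} T. Jin and L. Silvestre. H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations. \emph{J. Math. Pures Appl.} 108 (2017), 63--87.

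\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi. On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation. \emph{SIAM J. Math. Anal.} 33 (2001), 699--717.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang. Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity. arXiv:2503.04384.

\bibitem{LY} S.-C. Lee and H. Yun. Time derivative estimates for normalized parabolic $p$-Laplace equations. arXiv:2609.15501.

\bibitem{L} P. Lindqvist. The time derivative in a singular parabolic equation. \emph{Differential Integral Equations} 30 (2017), 795--808.

\bibitem{MSTU} J. J. Manfredi, A. Sobral, E. V. Teixeira and J. M. Urbano. Higher-order estimates for $p$-harmonic functions in the plane. arXiv:2611.24842.

\bibitem{OS} M. Ohnuma and K. Sato. Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation. \emph{Comm. Partial Differential Equations} 22 (1997), 381--411.

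\bibitem{WZJ} J. Wang, Y. Zhang and F. Jiang. Asymptotically H\"older gradient regularity for degenerate or singular parabolic normalized $p$-Laplace equations. arXiv:2609.34855.

\end{thebibliography}
\end{document}
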